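\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[breaklinks]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\X}{\mathfrak X}
\newcommand{\sL}{\mathsf L}
\newcommand{\sD}{\mathsf D}
\newcommand{\sB}{\mathsf B}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\DeclareMathOperator{\med}{med}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The optimal scaling exponent in metric $X_p$ inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

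\begin{abstract}
Naor and Schechtman showed that a Banach space that satisfies the linear $X_p$ inequality also satisfies its metric counterpart, for $k$-element sets of coordinates of $\Z_{4m}^n$, once $m$ is at least of order $n\sqrt{n/k}$. In $L_p$ the scale $\sqrt{n/k}$ is now known to suffice. We prove that for $p>2$ the scale $n^\alpha\sqrt{n/k}$ suffices in every $X_p$ Banach space if and only if $\alpha>1/p$. In particular, the sharp metric $X_p$ inequality is not a consequence of the linear one. We show that it is a consequence of the linear one in $K$-convex spaces and in Banach lattices. For $L_p$ itself we determine the best constant up to universal factors, for all values of $p,m,n,k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nontechnical overview}
The metric $X_p$ inequality of Naor and Schechtman~\cite{NS16} is a bi-Lipschitz invariant that explains why $L_q$ does not embed into $L_p$ when $2<q<p$. It concerns functions on the discrete torus $\Z_{4m}^n$. It bounds their increments under long moves in $k$ random coordinates by their increments under short moves, either in one coordinate or in all of them. The quantitative strength of the invariant depends on how small the \emph{scaling parameter} $m$ can be.

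The main theorem of~\cite{NS16} establishes the inequality in $L_p$ when $m$ is at least of order $n\sqrt{n/k}$. Its proof uses only a linear inequality for Rademacher sums, and so it applies to all the spaces that satisfy this linear inequality, which are called $X_p$ Banach spaces. On the other hand, for $p>2$ the order $\sqrt{n/k}$ is necessary even for real-valued functions. Naor~\cite{Nao16} closed this gap for $L_p$ by using Riesz transform estimates, which are not available in general Banach spaces.

Here we determine how much of the extra factor $n$ can be removed in the original generality. It can be replaced by $n^\alpha$ for every $\alpha>1/p$, and when $p>2$ it cannot be replaced by $n^{1/p}$. It can be dropped altogether if the space is $K$-convex or is a Banach lattice. Finally, for $L_p$ we give a formula for the order of the best constant, with no restriction on the parameters.

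\subsection{Detailed statements and technical background}
Write $[n]=\{1,\ldots,n\}$ and $\e_S=\sum_{j\in S}\e_je_j$. Unless stated otherwise, $m,n\in\N$ and $k\in[n]$, while $x\in\Z_{4m}^n$, $\e\in\{-1,1\}^n$ and the $k$-element set $S\subseteq[n]$ are independent and uniformly distributed. For a random vector $V$ in a real Banach space $X$ we write $\|V\|_p=(\E\|V\|_X^p)^{1/p}$. The $\ell_q$ norm of a scalar sequence $a$ is denoted $|a|_q$. The symbols $\lesssim,\gtrsim,\asymp$ hide universal constants, and subscripts list any parameters on which these constants may depend.

Fix $p\in[2,\infty)$. Following~\cite[Section~1.7]{NS16}, call $X$ an \emph{$X_p$ Banach space} if there is $\Lambda<\infty$ such that for all $n,k$ and $v_1,\ldots,v_n\in X$,
\begin{equation}\label{eq:linear}
\Big\|\sum_{j\in S}\e_jv_j\Big\|_p\le\Lambda\bigg(\Big(\frac kn\sum_{j=1}^n\|v_j\|_X^p\Big)^{\frac1p}+\sqrt{\frac kn}\,\Big\|\sum_{j=1}^n\e_jv_j\Big\|_p\bigg).
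\end{equation}
Let $\Lambda_p(X)$ be the least such $\Lambda$. Johnson, Maurey, Schechtman and Tzafriri~\cite{JMST79} proved that $\Lambda_p(L_p)<\infty$, and Johnson, Schechtman and Zinn~\cite{JSZ85} found its order, $p/\log p$.

To a function $f:\Z_{4m}^n\to X$ we attach three quantities:
\[
\sL\eqdef\|f(x+2m\e_S)-f(x)\|_p,\qquad
\sD\eqdef\Big(\sum_{j=1}^n\|f(x+e_j)-f(x)\|_p^p\Big)^{\frac1p},\qquad
\sB\eqdef\|f(x+\e)-f(x)\|_p.
\]
Let $\X_p(X;m,n,k)$ be the least $\X$ for which every such $f$ satisfies the \emph{metric $X_p$ inequality}
\begin{equation}\label{eq:metric}
\sL\le\X\, m\bigg(\Big(\frac kn\Big)^{\frac1p}\sD+\sqrt{\frac kn}\,\sB\bigg).
\end{equation}
In~\cite{NS16} the two terms on the right of~\eqref{eq:linear} and of~\eqref{eq:metric} are combined as an $\ell_p$ sum. This changes the constants by a factor of at most $2$.

In this notation, \cite[Theorem~1.2]{NS16} says that $\X_p(L_p;m,n,k)\lesssim p/\log p$ if $m\ge n^{3/2}(\log p)/\sqrt k+pn$. Naor~\cite{Nao16} reached the sharp scale $m\gtrsim\sqrt{n/k}$ (for even $m$, in our normalization) with the constant $O(p^4/\log p)$. The Riesz transform bounds that his method requires hold also in the Schatten class $S_p$; see~\cite[Section~4]{Nao16}. Recently Areshidze~\cite{Are26} obtained the constant $O(p/\log p)$ for $L_p$ at the sharp scale. According to a note added to~\cite{Are26}, Y.~Zhang and Y.~Yang did so independently. Another route to the sharp scale in $L_p$, through a convolution inequality proposed in~\cite{NS16}, was completed by Jiao, Luo, Zanin and Zhou~\cite{JLZZ26}. For general $X_p$ Banach spaces we know of no earlier improvement of the scale in~\cite{NS16}. Our main result is the following.

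\begin{theorem}[Optimal scaling exponent]\label{thm:main}
Fix $p\in[2,\infty)$ and $\alpha>1/p$. Every $X_p$ Banach space $X$ satisfies
\begin{equation}\label{eq:main}
\X_p(X;m,n,k)\le K\bigg(1+\frac{n^{\alpha}}{m}\sqrt{\frac nk}\bigg)
\end{equation}
for all $m,n,k$, where $K$ depends only on $\Lambda_p(X)$ and $\alpha-1/p$. Conversely, for every $p>2$ there is an $X_p$ Banach space $Z_p$ such that
\begin{equation}\label{eq:endpoint}
\sup\Big\{\X_p(Z_p;m,n,k):\ m\ge n^{\frac1p}\sqrt{n/k}\Big\}=\infty.
\end{equation}
\end{theorem}

The space $Z_p$ is explicit. It consists of the integrable functions on $\{-1,1\}^\N$ whose Rademacher coefficients lie in a certain Orlicz space that is slightly smaller than $\ell_p$. We prove the following more precise statement about it.

\begin{theorem}[Failure of sharp scaling]\label{thm:example}
For $p>2$ the space $Z_p$ is an $X_p$ Banach space, and for all $m,n,k$,
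\[
\X_p(Z_p;m,n,k)\gtrsim_p\min\bigg\{(\log(2k))^{\frac1p},\ \frac{(n/k)^{\frac12-\frac1p}}{(\log(2n/k))^{\frac1p}},\ \frac{(k\log(2k))^{\frac1p}}{m}\sqrt{\frac nk}\bigg\}.
\]
\end{theorem}

To deduce~\eqref{eq:endpoint}, take $n=bk$ with $b\in\N$ and $m=\lceil n^{1/p}\sqrt b\,\rceil$, and let first $k\to\infty$ and then $b\to\infty$. In the same way one sees that no scaling parameter that depends only on the ratio $n/k$ works for $Z_p$.

\subsection{Spaces with sharp scaling}
Recall that $X$ is $K$-convex if the Rademacher projections on $L_2(\{-1,1\}^n;X)$ are bounded uniformly in $n$. By a theorem of Pisier, this holds if and only if $X$ has nontrivial type; see~\cite{Mau03}.

\begin{theorem}[Sharp scaling]\label{thm:sharp}
Fix $p\in[2,\infty)$. Let $X$ be an $X_p$ Banach space that is $K$-convex or is a Banach lattice. Then for all $m,n,k$,
\[
\X_p(X;m,n,k)\lesssim_{X,p}1+\frac1m\sqrt{\frac nk}.
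\]
\end{theorem}

Hence the nonembeddability results that~\cite[Theorem~1.14]{NS16} derives from sharp scaling apply to all of these targets. For example, Naor's theorem~\cite{Nao16} on snowflakes in $L_p$ extends as follows.

\begin{corollary}\label{cor:snow}
Suppose that $2<q<p$, that $\vartheta\in(0,1]$ and that $X$ is as in Theorem~\ref{thm:sharp}. If $(\ell_q,|a-b|_q^\vartheta)$ admits a bi-Lipschitz embedding into $X$, then $\vartheta\le q/p$.
\end{corollary}

\subsection{The best constant in $L_p$}

\begin{theorem}[Two-sided estimate for all parameters]\label{thm:Lp}
For every $p\in[2,\infty)$ and all $m,n,k$,
\begin{equation}\label{eq:Lp}
\X_p(L_p;m,n,k)\asymp\min\bigg\{\frac p{\log p}+\frac1m\sqrt{\frac nk},\ \ \sqrt{\frac nk},\ \ k^{\frac12-\frac1p}\sqrt{\min\{p,k\}}\bigg\}.
\end{equation}
\end{theorem}

Thus the conclusion of~\cite[Theorem~1.2]{NS16} holds as soon as $m\ge\frac{\log p}{p}\sqrt{n/k}$. When $p>2$ and $k$ is large in terms of $p$, this threshold is optimal up to a constant factor. For even $m$, the first of the three upper bounds in~\eqref{eq:Lp} can also be read from the proof in~\cite{Are26}, and the other two follow quickly from known facts. What is new in Theorem~\ref{thm:Lp} is that their minimum is always the right order.

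\subsection{Methods, and a remaining question}
The upper bounds follow the smoothing and approximation scheme of Mendel and Naor~\cite{MN08}, which was developed further in~\cite{GMN11,NS16,Nao16}; see~\cite{EG26} for a recent use. We implement it by extending $f$ to a continuous torus, where the chain rule holds exactly.

The new ingredient in the proof of~\eqref{eq:main} is a Gaussian smoothing whose covariance is built from nested partitions of the coordinates. The noise is strongest on the $k$ coordinates that are being moved, and it weakens on larger and larger sets around them. We apply~\eqref{eq:linear} a bounded number of times, to blocks of coordinates of various sizes. The smoothing error is then bounded by the very inequality that is being proved, used for larger values of $k$.

The role of $K$-convexity in Theorem~\ref{thm:sharp} is modeled on its role in the sharp metric cotype inequality of~\cite{MN08}. For lattices we use a nonlinear smoothing, an idea that Cheng, Wang and Xiang~\cite{CWX26} used to prove sharp metric cotype for $L_1$. Our test function in $Z_p$ is a Riesz product. Riesz products appear in a different role in the recent construction~\cite{Uni26} of a coarsely universal Banach space of finite cotype, which prompted us to look for a counterexample here.

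Theorem~\ref{thm:main} identifies the best exponent that is valid for all $k$ simultaneously. For an individual $k$, our upper and lower bounds on the scaling parameter agree up to a factor $n^{o(1)}$ when $k=n^{1-o(1)}$ and $n/k\to\infty$. We do not determine the answer for smaller $k$.

\begin{question}
Fix $p>2$ and $\kappa\in(0,1)$. What is the infimum of those $\alpha$ for which~\eqref{eq:main} holds in every $X_p$ Banach space when $k=\lceil n^\kappa\rceil$? By Theorems~\ref{thm:main} and~\ref{thm:example}, it lies in $[\kappa/p,1/p]$.
\end{question}

\section{Preliminaries}\label{sec:prelim}

By Minkowski's inequality, \eqref{eq:linear} and~\eqref{eq:metric} pass from $X$ to $L_p(\mu;X)$ with the same constants. In the rest of this section $X$ is an arbitrary Banach space and $f:\Z_{4m}^n\to X$ is fixed. Products of vectors are taken coordinatewise.

\begin{lemma}\label{lem:path}
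For every $a\in\Z^n$ we have $\|f(x+2\e a)-f(x)\|_p\le2|a|_\infty\sB$.
\end{lemma}

\begin{proof}
Put $r=|a|_\infty$. Each coordinate of $2a$ is a sum of $2r$ signs, so $2a=\eta^1+\dots+\eta^{2r}$ with $\eta^i\in\{-1,1\}^n$. Each $\e\eta^i$ is uniform on $\{-1,1\}^n$. Now use the triangle inequality and translation invariance in $x$.
\end{proof}

Let $\beta(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\beta(t)=0$ otherwise. Put $\varphi(t)=\beta(t)/\sum_{a\in\Z}\beta(t-a)$. Then $\varphi$ is smooth and even, it is positive exactly on $(-1,1)$, and its integer translates sum to $1$. For $y\in\R^n$ let $\xi=\xi(y)\in\Z^n$ be a random vector with independent coordinates such that $\Prob[\xi_j=a]=\varphi(y_j-a)$. Define
\[
F(x,y)\eqdef\E_\xi\big[f(x+2\xi(y))\big],\qquad F_z(x,y)\eqdef F(x,y+z)\quad(z\in\R^n).
\]
The function $F$ is smooth in $y$, and $\partial_j$ will denote $\partial/\partial y_j$. We have
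\begin{equation}\label{eq:equiv}
\forall\,a\in\Z^n,\qquad F(x,y+a)=F(x+2a,y).
\end{equation}
So we may regard $F$ as a random vector on $\Omega\eqdef\Z_{4m}^n\times(\R/2m\Z)^n$, equipped with the uniform probability measure. By~\eqref{eq:equiv}, when computing the norm of a linear combination of translates and derivatives of $F$ we may instead take $y$ uniform on $[-\frac12,\frac12]^n$.

\begin{lemma}\label{lem:extension}
The following estimates hold, the second one for every $z\in\R^n$.
\begin{gather}
\Big(\sum_{j=1}^n\|\partial_jF\|_p^p\Big)^{\frac1p}\lesssim\sD,\label{eq:Fedge}\\
\|F_{\e z}-F\|_p\le(2|z|_\infty+5)\sB,\label{eq:Fdiag}\\
\sL\le\|F_{m\e_S}-F\|_p+4\sB\le m\Big\|\sum_{j\in S}\e_j\partial_jF\Big\|_p+4\sB.\label{eq:Flong}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $y_j\in[a,a+1]$ with $a\in\Z$. Let $\xi'$ be $\xi(y)$ with its $j$th coordinate replaced by $a$. Since $\varphi'(y_j-a)=-\varphi'(y_j-a-1)$,
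\[
\partial_jF(x,y)=\varphi'(y_j-a-1)\,\E_\xi\big[f(x+2\xi'+2e_j)-f(x+2\xi')\big].
\]
This gives~\eqref{eq:Fedge}.

Let $y$ be uniform on $[-\frac12,\frac12]^n$. The vector $\xi(y+\e z)$ is independent of $x$, its law is invariant under changes of sign of coordinates, and $|\xi(y+\e z)|_\infty<|z|_\infty+\frac32$. Hence Lemma~\ref{lem:path} yields
\begin{equation}\label{eq:noise}
\|f(x+2\xi(y))-f(x)\|_p\le2\sB\qquad\text{and}\qquad\|f(x+2\xi(y+\e z))-f(x)\|_p\le(2|z|_\infty+3)\sB.
\end{equation}
By Jensen's inequality, \eqref{eq:Fdiag} follows. Also $\|F(x,y)-f(x)\|_p\le2\sB$, which together with~\eqref{eq:equiv} gives the first inequality in~\eqref{eq:Flong}. For the second, write $F_{m\e_S}-F=\int_0^m\sum_{j\in S}\e_j\partial_jF_{t\e_S}\,dt$ and use the translation invariance of the measure on $\Omega$, for each fixed $\e$ and $S$.
\end{proof}

We will need a second formula for the derivatives. Fix $(x,y)$ and put $s_j=\varphi'(y_j-\xi_j)/\varphi(y_j-\xi_j)$. These random variables are independent and have mean zero, and
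\begin{equation}\label{eq:score}
\partial_jF(x,y)=\E_\xi\big[s_j\big(f(x+2\xi)-f(x)\big)\big].
\end{equation}
On $(-1,1)$ we have $|\varphi'(t)/\varphi(t)|\lesssim(1-t^2)^{-2}$ and $\varphi\lesssim\beta$. Therefore, uniformly in $y$,
\begin{equation}\label{eq:moments}
\forall\,q\in[1,\infty),\qquad\E_\xi|s_j|^q\lesssim_q1.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We saw that~\eqref{eq:endpoint} follows from Theorem~\ref{thm:example}, which is proved in Section~\ref{sec:example}. Here we prove~\eqref{eq:main}. Put $\Lambda=\Lambda_p(X)$, and let $J$ be the least integer such that $J\ge2$ and $2/J\le\alpha-1/p$. \emph{In this section implicit constants may depend on $J$ and $\Lambda$.} Set
\[
d\eqdef\max\{2,\lceil n^{1/J}\rceil\},\qquad N\eqdef d^J,\qquad\gamma\eqdef\frac12-\frac1p,\qquad R\eqdef N^{\frac1p}d^{3\gamma}.
\]
Then $\max\{n,4\}\le N\le2^Jn$ and $1\le R\le N^{\frac1p+\frac3{2J}}$, so that
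\begin{equation}\label{eq:R}
R(\log N)^J\lesssim n^{\frac1p+\frac2J}\le n^\alpha.
\end{equation}

Fix $f:\Z_{4m}^n\to X$. We begin by symmetrizing its extension $F$. Let $\Gamma$ be the group of signed permutations of the coordinates of $\R^N$, with its uniform probability measure. Let $\Pi:\R^N\to\R^n$ be the projection onto the first $n$ coordinates. The space $Y\eqdef L_p(\Gamma\times\Omega;X)$ satisfies~\eqref{eq:linear} with the constant $\Lambda$. Define a smooth periodic function $v:\R^N\to Y$ by
\[
v(z)(g,x,y)\eqdef F(x,y+\Pi gz).
\]
For $w\in\R^N$ and $g_0\in\Gamma$, the substitutions $y\mapsto y+\Pi gw$ and $g\mapsto gg_0$ define linear isometries $U_w$ and $V_{g_0}$ of $Y$ that satisfy
\begin{equation}\label{eq:isom}
U_wv(z)=v(z+w)\qquad\text{and}\qquad V_{g_0}v(z)=v(g_0z).
\end{equation}
Hence the function $\rho(z)\eqdef\|v(z)-v(0)\|_Y$ is subadditive and $\Gamma$-invariant. By~\eqref{eq:Fdiag},
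\begin{equation}\label{eq:rho}
\rho(z)\le(2|z|_\infty+5)\sB.
\end{equation}
For $r\in[N]$ write $\1_r=e_1+\dots+e_r\in\R^N$ and
\[
M(r)\eqdef(N/r)^\gamma\sD+\sB.
\]
Note that $M$ is nonincreasing. The key estimate is the following.

\begin{proposition}\label{prop:key}
Suppose that $h\in\{0,\ldots,J\}$, $a\in[d]$ and $r=ad^h\le N$. Then for every $t\ge0$,
\[
\rho(t\1_r)\lesssim M(r)\Big(t\sqrt{r/N}+R(\log N)^{J-h}\Big).
\]
\end{proposition}

\begin{proof}[Proof of~\eqref{eq:main}, assuming Proposition~\ref{prop:key}]
Put $w=\min\{N,2kN/n\}$. Choose the integer $h$ with $d^h\le w<d^{h+1}$, and let $r=\lceil w/d^h\rceil d^h$. Then Proposition~\ref{prop:key} applies to $r$, and $w\le r\le2w$. In particular $k/n\le r/N\le4k/n$.

Let $T$ be the intersection of $[n]$ with a uniformly random $r$-element subset of $[N]$. Then $\rho(t\1_r)=\|F_{t\e_T}-F\|_p$. We claim that $\Prob[|T|\ge k]\ge1/3$. This is clear if $r=N$. Otherwise the hypergeometric variable $|T|$ has mean $\tau\ge2k\ge2$ and variance at most $\tau$, so Cantelli's inequality gives $\Prob[|T|\le\tau/2]\le4/(4+\tau)\le2/3$.

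Conditionally on the event $|T|\ge k$, a uniformly random $k$-element subset $S$ of $T$ is uniform among the $k$-element subsets of $[n]$. Moreover,
\[
m\e_S=\frac m2(\e_S+\e_{T\setminus S})+\frac m2(\e_S-\e_{T\setminus S}),
\]
and, given $T$, both summands are distributed as $\frac m2\e_T$. Therefore $\|F_{m\e_S}-F\|_p\le2\cdot3^{1/p}\rho(\frac m2\1_r)$. By~\eqref{eq:Flong}, Proposition~\ref{prop:key} and~\eqref{eq:R},
\[
\sL\lesssim\Big(\Big(\frac nk\Big)^\gamma\sD+\sB\Big)\Big(m\sqrt{\frac kn}+n^\alpha\Big)
=\Big(1+\frac{n^\alpha}m\sqrt{\frac nk}\Big)\,m\Big(\Big(\frac kn\Big)^{\frac1p}\sD+\sqrt{\frac kn}\,\sB\Big).\qedhere
\]
\end{proof}

\subsection{Gaussian averages}
For a positive semidefinite $N\times N$ matrix $\Sigma$, let $G_\Sigma$ be a centered Gaussian vector with covariance $\Sigma$. We write $\Sigma\succeq\Sigma'$ if $\Sigma-\Sigma'$ is positive semidefinite. Let $\partial_zv$ be the derivative of $v$ along $z\in\R^N$, which is linear in $z$, and put
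\[
\nu(z;\Sigma)\eqdef\big\|\E\big[\partial_zv(G_\Sigma)\big]\big\|_Y.
\]

\begin{lemma}\label{lem:gauss}
The quantity $\nu$ has the following properties.
\begin{enumerate}
\item[(i)] If $\Sigma\succeq\Sigma'\succeq0$ then $\nu(z;\Sigma)\le\nu(z;\Sigma')$.
\item[(ii)] $\rho(tz)\le t\nu(z;\Sigma)+2\E[\rho(G_\Sigma)]$ for every $t\ge0$.
\item[(iii)] $\nu(e_1;\Sigma)\lesssim N^{-1/p}\sD$.
\item[(iv)] If $t>0$ and $\Sigma\succeq t^2\1_N\1_N^{\mathsf T}$ then $\nu(\1_N;\Sigma)\le(2+5/t)\sB$.
\item[(v)] Let $b,q\in\N$ satisfy $bq\le N$, and divide $[bq]$ into consecutive intervals $Q_1,\ldots,Q_b$ of length $q$. Suppose that $\Sigma$ commutes with every $g\in\Gamma$ that permutes these intervals by translations, multiplies each of them by a sign, and fixes the other coordinates. Then for every $a\in[b]$,
\[
\nu(\1_{aq};\Sigma)\le\Lambda\Big(a^{\frac1p}\nu(\1_q;\Sigma)+\sqrt{a/b}\;\nu(\1_{bq};\Sigma)\Big).
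\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v_\Sigma(w)=\E[v(w+G_\Sigma)]$. By~\eqref{eq:isom}, for every $w\in\R^N$ we have
\[
\|\partial_zv_\Sigma(w)\|_Y=\nu(z;\Sigma)\qquad\text{and}\qquad\|v_\Sigma(w)-v(w)\|_Y\le\E[\rho(G_\Sigma)].
\]
This gives (ii). It also gives (i), because $\partial_zv_\Sigma(0)=\E[\partial_zv_{\Sigma'}(G_{\Sigma-\Sigma'})]$.

For (iii), note that $\nu(e_1;0)^p=\frac1N\sum_{j=1}^n\|\partial_jF\|_p^p$, and use (i) and~\eqref{eq:Fedge}.

For (iv), let $\zeta$ be a standard Gaussian variable. By (i), Gaussian integration by parts and~\eqref{eq:rho},
\[
\nu(\1_N;\Sigma)\le\big\|\E[\partial_{\1_N}v(t\zeta\1_N)]\big\|_Y=\frac1t\big\|\E\big[\zeta\big(v(t\zeta\1_N)-v(0)\big)\big]\big\|_Y\le\frac{\E[|\zeta|(2t|\zeta|+5)]}t\,\sB.
\]

For (v), let $g$ be as in the statement. Then $gG_\Sigma$ has the same law as $G_\Sigma$, so~\eqref{eq:isom} gives $V_g\partial_zv_\Sigma(0)=\partial_{gz}v_\Sigma(0)$. It follows that the vectors $u_i=\sum_{j\in Q_i}\partial_{e_j}v_\Sigma(0)$ satisfy $\|\sum_{i\in A}\pm u_i\|_Y=\nu(\1_{|A|q};\Sigma)$ for every nonempty $A\subseteq[b]$ and every choice of signs. Now apply~\eqref{eq:linear} to $u_1,\ldots,u_b\in Y$, with subsets of size $a$.
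\end{proof}

\subsection{A hierarchy of covariances}
For $l,\mu\in\{2,\ldots,J\}$ define a partition $\mathcal P_{l,\mu}$ of $[N]$ as follows, where $s_+=\max\{s,0\}$.
\begin{itemize}
\item Divide $[d^l]$ into consecutive intervals of length $d^{(l-\mu)_+}$.
\item For $l<i\le J$, divide $[d^i]\setminus[d^{i-1}]$ into consecutive intervals of length $d^{(i-\mu)_+}$.
\end{itemize}
Let $P_{l,\mu}$ be the orthogonal projection onto the vectors that are constant on each part of $\mathcal P_{l,\mu}$. For integers $2\le\lambda\le l\le J$ set
\begin{equation}\label{eq:Sigma}
\Sigma_{l,\lambda}\eqdef R^2\sum_{\mu=\lambda}^Jd^{J-\mu}P_{l,\mu}.
\end{equation}
The partition $\mathcal P_{l,\mu}$ refines $\mathcal P_{l+1,\mu}$, so $P_{l,\mu}\succeq P_{l+1,\mu}$. Thus
\begin{equation}\label{eq:order}
\Sigma_{l,\lambda}\succeq\Sigma_{l,\lambda+1}\quad\text{if }\lambda<l,\qquad\text{and}\qquad\Sigma_{l,\lambda}\succeq\Sigma_{l+1,\lambda}\quad\text{if }l<J.
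\end{equation}
The matrix $\Sigma_{l,\lambda}$ satisfies the hypothesis of Lemma~\ref{lem:gauss}(v) with $q=d^{l-\lambda}$ and $b=d^\lambda$. Indeed, if $\mu\ge\lambda$ then $d^{(l-\mu)_+}$ divides $q$. Each of the relevant orthogonal maps $g$ therefore preserves the range of $P_{l,\mu}$, and hence commutes with $P_{l,\mu}$.

\begin{lemma}\label{lem:slope}
Suppose that $l\in\{2,\ldots,J\}$ and that $r\in[d^l]$ is a multiple of $d^{l-2}$. Then
\[
\nu(\1_r;\Sigma_{l,2})\lesssim\sqrt{r/N}\,M(r).
\]
\end{lemma}

\begin{proof}
For $2\le\lambda\le l\le J$ write
\[
W_{l,\lambda}(r)\eqdef\sqrt{N/r}\;\nu(\1_r;\Sigma_{l,\lambda}),\qquad A_{l,\lambda}\eqdef W_{l,\lambda}(d^{l-\lambda}),\qquad C_{l,\lambda}\eqdef W_{l,\lambda}(d^l).
\]
In this notation Lemma~\ref{lem:gauss}(v) reads
\begin{equation}\label{eq:block}
\forall\,a\in[d^\lambda],\qquad W_{l,\lambda}(ad^{l-\lambda})\le\Lambda\big(a^{-\gamma}A_{l,\lambda}+C_{l,\lambda}\big).
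\end{equation}
Combining~\eqref{eq:block} with~\eqref{eq:order} and Lemma~\ref{lem:gauss}(i), we obtain two recursions:
\begin{align}
A_{l,\lambda}&\le W_{l,\lambda+1}(d^{l-\lambda})\le\Lambda\big(d^{-\gamma}A_{l,\lambda+1}+C_{l,\lambda+1}\big)&&\text{if }\lambda<l,\label{eq:recA}\\
C_{l,\lambda}&\le W_{l+1,\lambda}(d^l)\le\Lambda\big(d^{-(\lambda-1)\gamma}A_{l+1,\lambda}+C_{l+1,\lambda}\big)&&\text{if }l<J.\label{eq:recC}
\end{align}
We claim that
\begin{equation}\label{eq:AC}
A_{l,\lambda}\lesssim\bar A_{l,\lambda}\eqdef d^{(J-l+\lambda)\gamma}\sD+d^{(\lambda-2)\gamma}\sB
\qquad\text{and}\qquad
C_{l,\lambda}\lesssim\bar C_{l,\lambda}\eqdef d^{(J-l)\gamma}\sD+d^{(\lambda-3)_+\gamma}\sB.
\end{equation}

Consider first the boundary cases. Lemma~\ref{lem:gauss}(iii) gives $A_{l,l}\lesssim N^\gamma\sD\le\bar A_{l,l}$. The range of $P_{J,\lambda}$ contains $\1_N$, so $P_{J,\lambda}\succeq\frac1N\1_N\1_N^{\mathsf T}$ and hence $\Sigma_{J,\lambda}\succeq R^2d^{-\lambda}\1_N\1_N^{\mathsf T}$. Since $R\ge d^{\frac\lambda p+3\gamma}$, Lemma~\ref{lem:gauss}(iv) gives
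\[
C_{J,\lambda}\le\Big(2+\frac{5d^{\lambda/2}}R\Big)\sB\le\big(2+5d^{(\lambda-3)\gamma}\big)\sB\le7\bar C_{J,\lambda}.
\]
Next, since $\gamma\ge0$ and $\lambda\ge2$, we have
\begin{gather*}
d^{-\gamma}\bar A_{l,\lambda+1}=\bar A_{l,\lambda},\qquad\bar C_{l,\lambda+1}=d^{(J-l)\gamma}\sD+d^{(\lambda-2)\gamma}\sB\le\bar A_{l,\lambda},\\
d^{-(\lambda-1)\gamma}\bar A_{l+1,\lambda}=d^{(J-l)\gamma}\sD+d^{-\gamma}\sB\le\bar C_{l,\lambda},\qquad\bar C_{l+1,\lambda}\le\bar C_{l,\lambda}.
\end{gather*}
So~\eqref{eq:AC} follows from~\eqref{eq:recA} and~\eqref{eq:recC} by downward induction on $l+\lambda$. There are fewer than $2J$ steps, and each multiplies the implicit constant by at most $\max\{1,2\Lambda\}$.

Finally, write $r=ad^{l-2}$ with $a\in[d^2]$. Then $a^{-\gamma}\bar A_{l,2}\le M(r)$ and $\bar C_{l,2}=M(d^l)\le M(r)$. The lemma therefore follows from~\eqref{eq:block} and~\eqref{eq:AC} with $\lambda=2$.
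\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
We argue by downward induction on $h$. There are $J$ steps, so the implicit constant may increase at each of them. If $h=J$ then $r=N$, and the assertion follows from~\eqref{eq:rho}.

Suppose that $h<J$, and put $l=\min\{h+2,J\}$, so that $l>h$ and $l\ge2$. Then $r$ is a multiple of $d^{l-2}$ and $r\le d^l$. Write $G=G_{\Sigma_{l,2}}$. By Lemma~\ref{lem:gauss}(ii) and Lemma~\ref{lem:slope}, it suffices to show that
\begin{equation}\label{eq:cost}
\E[\rho(G)]\lesssim M(r)R(\log N)^{J-h}.
\end{equation}

Fix $i\in\{l,\ldots,J\}$ and a vector $z$ that is supported in $[d^i]$. Let $b$ be the least nonnegative integer with $|z|_\infty\le2^b$. By repeatedly subtracting a multiple of the sign vector of the remainder, we can write $z=z'+\sum_{j=0}^{b-1}2^j\eta^j$, where $|z'|_\infty\le1$ and each $\eta^j$ is obtained from $\1_{d^i}$ by changes of sign. Here $\sum_{j<b}2^j\le2|z|_\infty$ and $b\lesssim\log(2+|z|_\infty)$. Since $i>h$, the inductive hypothesis applies to $\rho(2^j\eta^j)=\rho(2^j\1_{d^i})$. Also $\rho(z')\le7\sB$ by~\eqref{eq:rho}, and $\sB\le M(d^i)\le M(r)$. Consequently,
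\begin{equation}\label{eq:general z}
\rho(z)\lesssim M(r)\Big(d^{\frac{i-J}2}|z|_\infty+R(\log N)^{J-i}\log(2+|z|_\infty)\Big).
\end{equation}

Decompose $G=G^l+\dots+G^J$, where $G^l$ is the restriction of $G$ to $[d^l]$ and, for $i>l$, $G^i$ is its restriction to $[d^i]\setminus[d^{i-1}]$. A diagonal entry of $P_{l,\mu}$ is the reciprocal of the size of the corresponding part. So by~\eqref{eq:Sigma}, each coordinate of $G^i$ has variance at most
\[
R^2\sum_{\mu=2}^Jd^{J-\mu-(i-\mu)_+}\le JR^2d^{J-i}.
\]
It follows that $\E|G^i|_\infty\lesssim Rd^{(J-i)/2}\sqrt{\log N}$. Since $R\le N^2$, Jensen's inequality then gives $\E\log(2+|G^i|_\infty)\lesssim\log N$. Substituting $z=G^i$ into~\eqref{eq:general z}, we get
\[
\E[\rho(G^i)]\lesssim M(r)R(\log N)^{J-i+1}\le M(r)R(\log N)^{J-h}.
\]
Summing over $i$ and using the subadditivity of $\rho$ proves~\eqref{eq:cost}.\qed

\section{An $X_p$ Banach space without sharp scaling}\label{sec:example}

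In this section we prove Theorem~\ref{thm:example}. Fix $p>2$ and define
\[
\Psi(t)\eqdef t^p\big(2+(\log(1/t))_+\big)\quad(t>0),\qquad\Psi(0)\eqdef0.
\]
On $(0,1)$ we have $\Psi''(t)=t^{p-2}\big((p-1)(2p-1)-p+p(p-1)\log(1/t)\big)>0$, and at $t=1$ the derivative jumps from $2p-1$ to $2p$. So $\Psi$ is convex and increasing. Also,
\begin{equation}\label{eq:doubling}
\forall\,\lambda\ge1,\qquad\Psi(\lambda t)\le\lambda^p\Psi(t).
\end{equation}
Let $\ell_\Psi$ be the Orlicz sequence space with the norm $|a|_\Psi=\inf\{\lambda>0:\sum_i\Psi(|a_i|/\lambda)\le1\}$. Since $\Psi(1)>1$ and $\Psi$ is convex,
\begin{equation}\label{eq:modular}
|a|_\infty\le|a|_\Psi\le1+\sum_i\Psi(|a_i|).
\end{equation}
The number $\psi(r)\eqdef|e_1+\dots+e_r|_\Psi$ satisfies $\psi(r)^p=r(2+\log\psi(r))$, and hence
\begin{equation}\label{eq:fund}
\psi(r)\asymp_p(r\log(2r))^{\frac1p}.
\end{equation}

Let $L_1=L_1(\{-1,1\}^\N)$, with respect to the uniform product measure. For $u\in L_1$ and $i\in\N$ put $\widehat u(i)=\int u(\omega)\omega_i\,d\omega$, so that $|\widehat u|_\infty\le\|u\|_{L_1}$. Define
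\[
Z_p\eqdef\{u\in L_1:\ \widehat u\in\ell_\Psi\},\qquad\|u\|_{Z_p}\eqdef\|u\|_{L_1}+|\widehat u|_\Psi.
\]
This is a Banach space, since it is isometric to a closed subspace of $L_1\oplus_1\ell_\Psi$. The space $\ell_\Psi$ does not satisfy~\eqref{eq:linear}. The next lemma shows that the defect is controlled by $\ell_\infty$ norms, and in $Z_p$ it will be absorbed by the $L_1$ component.

\begin{lemma}\label{lem:orlicz}
Every $a\in\ell_\Psi$ satisfies $\sum_i\Psi(|a_i|)\lesssim_p|a|_\Psi^p+|a|_\infty^2$.
\end{lemma}

\begin{proof}
Put $\lambda=|a|_\Psi$, which we may assume to be positive. Then $\sum_i\Psi(|a_i|/\lambda)\le1$. If $\lambda\ge1$ then the lemma follows from~\eqref{eq:doubling}. So suppose that $\lambda<1$, and put $\tau=(p+2)/4\in(1,p/2)$.

If $0<t\le\lambda^\tau$ then $\log(\lambda/t)\ge(1-1/\tau)\log(1/t)$, and therefore $\Psi(t)\lesssim_p\lambda^p\Psi(t/\lambda)$. This settles the case $|a|_\infty\le\lambda^\tau$. If instead $|a|_\infty>\lambda^\tau$, use the bound $\Psi(t)\le\lambda^p(1+\log(1/\lambda))\Psi(t/\lambda)$, which holds for all $t\le\lambda$. It gives
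\[
\sum_i\Psi(|a_i|)\le\lambda^p(1+\log(1/\lambda))\lesssim_p\lambda^{2\tau}\le|a|_\infty^2.\qedhere
\]
\end{proof}

We will use two classical inequalities for independent symmetric random variables $V_1,\ldots,V_n$. If they take values in a Banach space $X$, then the Hoffmann-J{\o}rgensen inequality (see~\cite[Theorem~6.20]{LT91}) gives
\begin{equation}\label{eq:HJ}
\Big\|\sum_jV_j\Big\|_p\lesssim_p\E\Big\|\sum_jV_j\Big\|_X+\Big(\sum_j\|V_j\|_p^p\Big)^{\frac1p}.
\end{equation}
If they are real-valued, then Burkholder's inequality~\cite[Theorem~21.1]{Bur73}, which applies because of~\eqref{eq:doubling}, gives
\begin{equation}\label{eq:Burk}
\E\,\Psi\Big(\Big|\sum_jV_j\Big|\Big)\lesssim_p\Psi\Big(\Big(\sum_j\E V_j^2\Big)^{\frac12}\Big)+\sum_j\E\,\Psi(|V_j|).
\end{equation}

\begin{proposition}\label{prop:Z}
$Z_p$ is an $X_p$ Banach space.
\end{proposition}

\begin{proof}
Put $\theta=k/n$. By homogeneity it suffices to show that $\|\sum_{j\in S}\e_ju_j\|_p\lesssim_p1$ whenever $u_1,\ldots,u_n\in Z_p$ satisfy
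\begin{equation}\label{eq:normal}
\theta\sum_{j=1}^n\|u_j\|_{Z_p}^p\le1\qquad\text{and}\qquad\sqrt\theta\;\E\Big\|\sum_{j=1}^n\e_ju_j\Big\|_{Z_p}\le1.
\end{equation}
Let $\delta_1,\ldots,\delta_n\in\{0,1\}$ have mean $\theta$ and be independent of each other and of $\e$. Put $U=\sum_j\delta_j\e_ju_j$. The binomial variable $\sum_j\delta_j$ has integer mean $k$, so it is at least $k$ with probability at least $\frac12$ by~\cite{JS68}. Since $\|\sum_{j\in A}\e_ju_j\|_p$ increases with the set $A$, it follows that $\|\sum_{j\in S}\e_ju_j\|_p^p\le2\|U\|_p^p$. By~\eqref{eq:HJ} and~\eqref{eq:normal}, it remains to prove that $\E\|U\|_{Z_p}\lesssim_p1$.

For the $L_1$ component, the Cauchy--Schwarz and Khinchine inequalities and~\eqref{eq:normal} give
\[
\E\|U\|_{L_1}\le\sqrt\theta\,\Big\|\Big(\sum_ju_j^2\Big)^{\frac12}\Big\|_{L_1}\lesssim\sqrt\theta\;\E\Big\|\sum_j\e_ju_j\Big\|_{L_1}\le1.
\]
By Minkowski's inequality, the same estimate shows that
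\begin{equation}\label{eq:cotype}
\theta\sum_j|\widehat u_j|_\infty^2\le\theta\sum_j\|u_j\|_{L_1}^2\le\theta\Big\|\Big(\sum_ju_j^2\Big)^{\frac12}\Big\|_{L_1}^2\lesssim1.
\end{equation}

For the Orlicz component, put $\sigma_i=(\theta\sum_j\widehat u_j(i)^2)^{1/2}$. Khinchine's inequality gives $\sigma_i\lesssim\sqrt\theta\,\E|\sum_j\e_j\widehat u_j(i)|$. By Jensen's inequality and~\eqref{eq:normal} we get $|\sigma|_\Psi\lesssim1$, so $\sum_i\Psi(\sigma_i)\lesssim_p1$ by~\eqref{eq:doubling}. Now apply~\eqref{eq:Burk} to each coordinate of $\widehat U$, and then use Lemma~\ref{lem:orlicz}, \eqref{eq:normal} and~\eqref{eq:cotype}:
\[
\E\sum_i\Psi(|\widehat U(i)|)\lesssim_p\sum_i\Psi(\sigma_i)+\theta\sum_j\sum_i\Psi(|\widehat u_j(i)|)
\lesssim_p1+\theta\sum_j\big(|\widehat u_j|_\Psi^p+|\widehat u_j|_\infty^2\big)\lesssim1.
\]
By~\eqref{eq:modular} we conclude that $\E|\widehat U|_\Psi\lesssim_p1$.
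\end{proof}

Here and in Section~\ref{sec:Lp} we write
\begin{equation}\label{eq:cj}
c_j=c_j(x)\eqdef\cos\Big(\frac{\pi x_j}{2m}\Big).
\end{equation}
Changing $x_j$ by $\pm1$ changes $c_j$ by at most $\pi/(2m)$, and changing $x_j$ by $\pm2m$ reverses the sign of $c_j$. The variables $c_1,\ldots,c_n$ are independent and symmetric, with $\E|c_j|\ge\E c_j^2=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In view of Proposition~\ref{prop:Z}, only the lower bound remains. Define $f:\Z_{4m}^n\to Z_p$ by
\[
f(x)(\omega)\eqdef\prod_{j=1}^n\big(1+c_j(x)\omega_j\big).
\]
Each factor is nonnegative and has mean $1$. Hence $\|f(x)\|_{L_1}=1$ and $\|f(x+e_j)-f(x)\|_{L_1}\le\pi/(2m)$. Also $\widehat{f(x)}=(c_1,\ldots,c_n,0,\ldots)$. Therefore
\[
\sD\lesssim\frac{n^{1/p}}m,\qquad\sB\le2+\frac{\pi\psi(n)}{2m},\qquad\sL\ge2\,\E\Big|\sum_{j\in S}|c_j|e_j\Big|_\Psi\ge\psi(k),
\]
where the last step is Jensen's inequality. Substituting into~\eqref{eq:metric}, we obtain
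\[
\psi(k)\lesssim\X_p(Z_p;m,n,k)\Big(k^{\frac1p}+\sqrt{k/n}\,\psi(n)+m\sqrt{k/n}\Big).
\]
The theorem follows from this, \eqref{eq:fund} and the inequality $\log(2n)\lesssim\log(2k)\log(2n/k)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

Fix $f:\Z_{4m}^n\to X$. By~\eqref{eq:Flong}, \eqref{eq:Fedge} and an application of~\eqref{eq:linear} in $L_p(\Omega;X)$,
\begin{equation}\label{eq:reduce}
\sL\lesssim m\Lambda_p(X)\bigg(\Big(\frac kn\Big)^{\frac1p}\sD+\sqrt{\frac kn}\,\Big\|\sum_{j=1}^n\e_j\partial_jF\Big\|_p\bigg)+\sB.
\end{equation}
So the task is to bound the Rademacher sum in~\eqref{eq:reduce} by a multiple of $\sB$.

\subsection{$K$-convex spaces}
If $X$ is $K$-convex then so is $X^*$, and hence $X^*$ has cotype $q$ for some $q\in[2,\infty)$; see~\cite{Mau03}. We use the following theorem of Maurey and Pisier (\cite{MP76}; see also~\cite[Proposition~9.14]{LT91}). If $\eta_1,\ldots,\eta_n$ are i.i.d.\ real random variables that are independent of $\e$, then for all $v_1^*,\ldots,v_n^*\in X^*$,
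\[
\Big\|\sum_j\e_j\eta_jv_j^*\Big\|_2\lesssim_X\|\eta_1\|_{q+1}\Big\|\sum_j\e_jv_j^*\Big\|_2.
\]

Fix $(x,y)$ and let $s_1,\ldots,s_n$ be as in~\eqref{eq:score}. By~\eqref{eq:moments} we have $\Prob[|s_j|>t]\lesssim_qt^{-q-2}$. So the $s_j$ can be coupled with i.i.d.\ variables $\eta_j\ge|s_j|$ such that $\|\eta_1\|_{q+1}\lesssim_q1$. By symmetrization and the contraction principle,
\begin{equation}\label{eq:compare}
\Big\|\sum_js_jv_j^*\Big\|_2\le2\Big\|\sum_j\e_j\eta_jv_j^*\Big\|_2\lesssim_X\Big\|\sum_j\e_jv_j^*\Big\|_2.
\end{equation}
Take a norming functional of $\sum_j\e_j\partial_jF(x,y)\in L_2(\{-1,1\}^n;X)$, and let $\sum_j\e_jv_j^*$ be its Rademacher projection. By $K$-convexity, $\|\sum_j\e_jv_j^*\|_2\lesssim_X1$. Write $\Delta=f(x+2\xi)-f(x)$. Then~\eqref{eq:score} and~\eqref{eq:compare} give
\[
\Big(\E_\e\Big\|\sum_j\e_j\partial_jF(x,y)\Big\|_X^2\Big)^{\frac12}=\sum_jv_j^*(\partial_jF(x,y))=\E_\xi\Big[\Big(\sum_js_jv_j^*\Big)(\Delta)\Big]\lesssim_X\big(\E_\xi\|\Delta\|_X^p\big)^{\frac1p}.
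\]
By Kahane's inequality the exponent $2$ on the left can be replaced by $p$. Integrating over $x$ and $y\in[-\frac12,\frac12]^n$ and using~\eqref{eq:noise}, we get $\|\sum_j\e_j\partial_jF\|_p\lesssim_{X,p}\sB$. By~\eqref{eq:reduce}, this proves the theorem for $K$-convex spaces.

\subsection{Banach lattices}
First note that an $X_p$ Banach space has finite cotype. Indeed, norm $\R^n$ by the sum of the $k$ largest absolute values of the coordinates. Testing~\eqref{eq:linear} on the standard basis shows that this space has $\Lambda_p\ge k/(k^{1/p}+k\sqrt{k/n})$, which can be arbitrarily large. So an $X_p$ Banach space cannot contain the spaces $\ell_\infty^r$ uniformly, and it has finite cotype by~\cite{MP76}. If it is a lattice, then Maurey's inequality (see~\cite[Theorem~1.d.6 and Section~1.f]{LT79}) therefore gives
\begin{equation}\label{eq:Maurey}
\Big\|\sum_j\e_jv_j\Big\|_p\lesssim_{X,p}\Big\|\Big(\sum_j|v_j|^2\Big)^{\frac12}\Big\|_X,\qquad\text{where}\quad\Big(\sum_j|v_j|^2\Big)^{\frac12}=\sup_{|a|_2\le1}\sum_ja_jv_j.
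\end{equation}

The lattice median $\med(u,v,w)=(u\wedge v)\vee(u\wedge w)\vee(v\wedge w)$ is symmetric in its arguments, and
\begin{equation}\label{eq:med}
\med(u,v,v)=v,\qquad|\med(u,v,w)-\med(u',v,w)|\le|u-u'|.
\end{equation}
Let $\xi^1,\xi^2,\xi^3$ be independent copies of $\xi(y)$, and write $f_i=f(x+2\xi^i)$. We replace $F$ by
\[
H(x,y)\eqdef\E_{\xi^1,\xi^2,\xi^3}\big[\med(f_1,f_2,f_3)\big].
\]
This function is smooth in $y$ and satisfies~\eqref{eq:equiv}. By symmetry, $\partial_jH$ is three times the derivative that is obtained by varying the law of $\xi^1$ alone. So by~\eqref{eq:med} the proof of~\eqref{eq:Fedge} applies to $H$. By~\eqref{eq:med} we also have $|\med(f_1,f_2,f_3)-f(x)|\le|f_2-f(x)|+|f_3-f(x)|$, so~\eqref{eq:Flong} holds for $H$ with $8\sB$ in place of $4\sB$. Hence~\eqref{eq:reduce} holds for $H$.

Let $s_1,\ldots,s_n$ be the variables in~\eqref{eq:score} that correspond to $\xi^1$. They have mean zero and are independent of $(f_2,f_3)$, so $\partial_jH=3\E_\xi[s_j(\med(f_1,f_2,f_3)-f_2)]$. By~\eqref{eq:med}, $|\med(f_1,f_2,f_3)-f_2|\le|f_3-f_2|$. Thus, if $|a|_2\le1$ then by~\eqref{eq:moments} we have, in the order of $X$,
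\[
\sum_ja_j\partial_jH(x,y)\le3\,\E_\xi\Big|\sum_ja_js_j\Big|\cdot\E_\xi|f_3-f_2|\lesssim\E_\xi|f_3-f_2|.
\]
Together with~\eqref{eq:Maurey} and~\eqref{eq:noise}, this gives $\|\sum_j\e_j\partial_jH\|_p\lesssim_{X,p}\sB$. The proof of Theorem~\ref{thm:sharp} is complete.\qed

\begin{proof}[Proof of Corollary~\ref{cor:snow}]
Take $n=m^2k$. Compose the embedding with the map $x\mapsto(e^{\pi ix_j/(2m)})_{j=1}^n$, viewed as taking values in $\ell_q^{2n}$. Theorem~\ref{thm:sharp} gives
\[
k^{\frac\vartheta q}\le C\Big(m^{1-\vartheta}k^{\frac1p}+m^{-\vartheta(1-\frac2q)}k^{\frac\vartheta q}\Big),
\]
with $C$ independent of $m$ and $k$. If $\vartheta>q/p$, we reach a contradiction by dividing by $k^{\vartheta/q}$ and letting first $k\to\infty$ and then $m\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Lp}}\label{sec:Lp}

Write $\X=\X_p(L_p;m,n,k)$, $\theta=k/n$ and $\tau=k^{\frac12-\frac1p}\sqrt{\min\{p,k\}}$.

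\subsection{The upper bounds}
By the remark that opens Section~\ref{sec:prelim}, we may assume that $f$ is real-valued. The inequality of~\cite{JSZ85}, in the form that is recorded in~\cite[Section~1.5]{NS16}, states that every $a\in\R^n$ satisfies
\begin{equation}\label{eq:JSZ}
\Big\|\sum_{j\in S}\e_ja_j\Big\|_p\lesssim\frac p{\log p}\Big(\theta^{\frac1p}|a|_p+\sqrt\theta\,|a|_2\Big).
\end{equation}
As in~\cite{Are26}, we control the square function by Bessel's inequality. The variables $s_j$ are orthogonal, so~\eqref{eq:score} and~\eqref{eq:moments} give $\sum_j(\partial_jF(x,y))^2\lesssim\E_\xi|f(x+2\xi)-f(x)|^2$. By~\eqref{eq:noise} it follows that $\|(\sum_j(\partial_jF)^2)^{1/2}\|_p\lesssim\sB$. Apply~\eqref{eq:JSZ} with $a_j=\partial_jF(x,y)$ and integrate over $\Omega$. By~\eqref{eq:Fedge} and~\eqref{eq:Flong}, we get
\[
\X\lesssim\frac p{\log p}+\frac1{m\sqrt\theta}.
\]

Lemma~\ref{lem:path} gives $\sL\le2m\sB$, and hence $\X\le2/\sqrt\theta$.

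Finally, every $h:\{-1,1\}^k\to\R$ satisfies
\[
\|h(\e)-h(-\e)\|_p\lesssim\tau\Big(\sum_{j=1}^k\|h(\e)-h(\e-2\e_je_j)\|_p^p\Big)^{\frac1p}.
\]
For $k\le p$ this follows from the triangle inequality and H\"older's inequality. For $k>p$ it is the bound on the Bourgain--Milman--Wolfson type $2$ constant of $\R$ from~\cite[(6.32)]{Nao14}; see~\cite[Section~5.1]{NS16}. Apply it to $h(\e)=f(x+\e_S)$ and average over $x$ and $S$. This gives $\sL\le m\|f(x+2\e_S)-f(x)\|_p\lesssim m\tau\theta^{1/p}\sD$, so $\X\lesssim\tau$.

\subsection{The lower bounds}
We use the standard estimate $\|\e_1+\dots+\e_r\|_q\asymp\sqrt{r\min\{q,r\}}$, which holds for $q\ge2$. By the contraction principle, the upper bound remains valid for sums of independent symmetric variables that are bounded by $1$. By Jensen's inequality, the lower bound remains valid for the variables $c_j$ of~\eqref{eq:cj}. Thus
\begin{equation}\label{eq:csum}
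\forall\,q\ge2,\qquad\|c_1+\dots+c_r\|_q\asymp\sqrt{r\min\{q,r\}}.
\end{equation}

\begin{lemma}\label{lem:lower1}
$\X\gtrsim\min\{p/\log p,\ k,\ 1/\sqrt\theta\}$.
\end{lemma}

\begin{proof}
Let $b\ge1$ be the integer part of this minimum, and put $r=\lceil\max\{1/\sqrt\theta,1/(p\theta)\}\rceil$. Then
\[
b\le r\le n,\qquad b\le2p,\qquad1/p\le\theta r\le2,\qquad\theta r\min\{p,r\}\le4.
\]
Take $f=c_1+\dots+c_r$. The increments $c_j(x+\e)-c_j(x)$ are independent, symmetric and bounded by $\pi/(2m)$. Hence
\[
m\big(\theta^{\frac1p}\sD+\sqrt\theta\,\sB\big)\lesssim(\theta r)^{\frac1p}+\sqrt{\theta r\min\{p,r\}}\lesssim1.
\]

It remains to show that $\sL\gtrsim b$. Draw the elements of $S$ one at a time, and group the first $b\lfloor k/b\rfloor$ draws into $b$ rounds of equal length. Call a draw a hit if it lies in $[r]$. As long as there have been fewer than $b$ hits, each draw is a hit with conditional probability at least $(r-b+1)/n\ge r/(bn)$. So a round that starts with fewer than $b$ hits contains a hit with conditional probability at least
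\[
1-\Big(1-\frac r{bn}\Big)^{\lfloor k/b\rfloor}\ge\frac12\min\Big\{1,\frac{\theta r}{2b^2}\Big\}\ge\frac1{16p^3}\ge p^{-7}.
\]
Therefore $\Prob[|S\cap[r]|\ge b]\ge p^{-7b}\ge e^{-7p}$. By~\eqref{eq:csum},
\[
\sL=2\Big\|\sum_{j\in S\cap[r]}c_j\Big\|_p\ge2e^{-7}\|c_1+\dots+c_b\|_p\gtrsim b.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower2}
$\X\gtrsim\min\{\tau,\ 1/(m\sqrt\theta)\}$.
\end{lemma}

\begin{proof}
Put $\lambda=C\sqrt{k\min\{p,k\}}=Ck^{1/p}\tau$, where $C$ is a large universal constant. The Euclidean plane is isometric to a subspace of $L_p$, so we may test~\eqref{eq:metric} on $f=\exp(i(c_1+\dots+c_n)/\lambda)$. Then $\sD\lesssim n^{1/p}/(m\lambda)$ and $\sB\le2$. Write $V=c_1+\dots+c_k$. Since $|t-\sin t|\le|t|^3/6$, it follows from~\eqref{eq:csum} that
\[
\frac\sL2=\|\sin(V/\lambda)\|_p\ge\frac{\|V\|_p}\lambda-\frac{\|V\|_{3p}^3}{6\lambda^3}\gtrsim1,
\]
provided that $C$ is large enough. Thus $1\lesssim\X\,(1/\tau+m\sqrt\theta)$, as required.
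\end{proof}

Put $\sigma=\min\{1/\sqrt\theta,\tau\}$. Since $\tau\le k$, Lemmas~\ref{lem:lower1} and~\ref{lem:lower2} give
\[
\X\gtrsim\min\Big\{\frac p{\log p},\sigma\Big\}+\min\Big\{\frac1{m\sqrt\theta},\sigma\Big\}\ge\min\Big\{\frac p{\log p}+\frac1{m\sqrt\theta},\ \sigma\Big\}.
\]
This is the lower bound in~\eqref{eq:Lp}.\qed

\begin{thebibliography}{99}

\bibitem{Are26} N.~Areshidze. Sharp metric $X_p$ inequalities via martingales. arXiv:2608.29367, 2026.

\bibitem{Bur73} D.~L. Burkholder. Distribution function inequalities for martingales. \emph{Ann. Probab.}, 1:19--42, 1973.

\bibitem{CWX26} Q.~Cheng, Y.~Wang, and B.~Xiang. Sharp metric cotype inequalities for $L_1$ via nonlinear cut smoothing. arXiv:2609.08749, 2026.

\bibitem{Uni26} \emph{A coarsely and uniformly universal Banach space with finite cotype}. Preprint, arXiv:2612.09743, 2026.

\bibitem{EG26} A.~Eskenazis and M.~Gordin. Metric reverse Kwapie\'n--Sch\"utt inequalities. arXiv:2612.16899, 2026.

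\bibitem{GMN11} O.~Giladi, M.~Mendel, and A.~Naor. Improved bounds in the metric cotype inequality for Banach spaces. \emph{J. Funct. Anal.}, 260(1):164--194, 2011.

\bibitem{JLZZ26} Y.~Jiao, S.~Luo, D.~Zanin, and D.~Zhou. The strong Naor--Schechtman convolution inequality on the product of cyclic groups. arXiv:2609.15768, 2026.

\bibitem{JS68} K.~Jogdeo and S.~M. Samuels. Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Ann. Math. Statist.}, 39:1191--1195, 1968.

\bibitem{JMST79} W.~B. Johnson, B.~Maurey, G.~Schechtman, and L.~Tzafriri. Symmetric structures in Banach spaces. \emph{Mem. Amer. Math. Soc.}, 19(217), 1979.

\bibitem{JSZ85} W.~B. Johnson, G.~Schechtman, and J.~Zinn. Best constants in moment inequalities for linear combinations of independent and exchangeable random variables. \emph{Ann. Probab.}, 13(1):234--253, 1985.

\bibitem{LT91} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach spaces}. Springer-Verlag, Berlin, 1991.

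\bibitem{LT79} J.~Lindenstrauss and L.~Tzafriri. \emph{Classical Banach spaces II}. Springer-Verlag, Berlin, 1979.

\bibitem{Mau03} B.~Maurey. Type, cotype and $K$-convexity. In \emph{Handbook of the geometry of Banach spaces, Vol.~2}, pages 1299--1332. North-Holland, Amsterdam, 2003.

\bibitem{MP76} B.~Maurey and G.~Pisier. S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach. \emph{Studia Math.}, 58(1):45--90, 1976.

\bibitem{MN08} M.~Mendel and A.~Naor. Metric cotype. \emph{Ann. of Math. (2)}, 168(1):247--298, 2008.

\bibitem{Nao14} A.~Naor. Comparison of metric spectral gaps. \emph{Anal. Geom. Metr. Spaces}, 2:1--52, 2014.

\bibitem{Nao16} A.~Naor. Discrete Riesz transforms and sharp metric $X_p$ inequalities. \emph{Ann. of Math. (2)}, 184(3):991--1016, 2016.

\bibitem{NS16} A.~Naor and G.~Schechtman. Metric $X_p$ inequalities. \emph{Forum Math. Pi}, 4:e3, 2016. arXiv:1408.5819.

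\end{thebibliography}

\end{document}
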